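\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\e{{\varepsilon}}
\def\al{\alpha}
\def\la{\lambda}
\def\pa{\partial}
\def\NN{{\mathcal N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Global solutions for the gSQG patch equation]{A short proof of global existence for the generalized SQG patch equation near the half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C\'ordoba, G\'omez-Serrano, and Ionescu showed that, for $\al\in(1,2)$, small localized perturbations of the half-plane patch generate global solutions of the generalized surface quasi-geostrophic equation, with slow energy growth and sharp pointwise decay. We give a short, self-contained proof of their theorem, with the same hypotheses and conclusions.

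The proof rests on two integrations by parts in physical space. The first replaces paradifferential calculus in the energy estimates. The second, a local form of the conservation of the $L^2$ norm, replaces the analysis of resonances and of modified scattering.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The gSQG equations}
The generalized surface quasi-geostrophic equations
\begin{equation*}
\pa_t\theta+u\cdot\nabla\theta=0,\qquad u=-\nabla^\perp(-\Delta)^{-1+\al/2}\theta,
\end{equation*}
form a family of transport equations in the plane which contains the Euler equation ($\al=0$) and the SQG equation ($\al=1$). A \emph{patch} is a solution that takes only two values. Let $\al\in(1,2)$, and suppose that the two values are separated by the graph of a function $h(\cdot,t)$. After normalization of the jump, $h$ evolves by
\begin{equation}\label{eq}
\pa_th(x,t)=\int_\R\frac{h_x(x,t)-h_x(x-z,t)}{\big(|h(x,t)-h(x-z,t)|^2+z^2\big)^{\al/2}}\,dz .
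\end{equation}
The solution $h=0$ is the half-plane patch.

\subsubsection{Local regularity and singularities}
The local theory of gSQG patches goes back to Rodrigo \cite{Ro}, Gancedo \cite{Ga}, and, for $\al>1$, Chae--Constantin--C\'ordoba--Gancedo--Wu \cite{CCCGW}. Smoothness need not persist. For $\al\in(7/4,2)$, G\'omez-Serrano--Pasquariello \cite{GP} have recently constructed self-similar solutions of \eqref{eq}, with small slope but without spatial decay, that form a corner in finite time.

\subsubsection{Global regularity}
Rotating patches were constructed by Hassainia--Hmidi \cite{HH} and Castro--C\'ordoba--G\'omez-Serrano \cite{CCG}. The global stability of the half-plane for $\al\in(1,2)$ is due to C\'ordoba--G\'omez-Serrano--Ionescu \cite{CGI}. Their proof expands the nonlinearity into multilinear operators, paralinearizes it, and studies the space-time resonances of the cubic term. Hunter--Shu--Zhang \cite{HSZ1,HSZ2} extended this approach to $\al\in(0,1]$.

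Ai--Avadanei streamlined the analysis and lowered the regularity considerably, first for $\al=1$ \cite{AA1} and then for the whole family \cite{AA2}. The proof in \cite{AA2} uses paradifferential normal forms, modified energies, and the wave packet method of Ifrim--Tataru \cite{IT1}. The papers \cite{CGI} and \cite{AA2} are the closest to the present one.

\subsection{The main theorem}
The linear part of \eqref{eq} is $\pa_th=i\Lambda h$, where $\Lambda$ is the Fourier multiplier with symbol
\begin{equation*}
\Lambda(\xi):=\gamma\xi|\xi|^{\al-1},\qquad \gamma:=\int_\R\frac{1-\cos z}{|z|^\al}\,dz .
\end{equation*}
Let $S:=\al t\pa_t+x\pa_x$, and let $P_k$ be the Littlewood--Paley projections. We give a new proof of the following result, which is \cite[Theorem 1.1]{CGI}.

\begin{theorem}\label{main}
Let $\al\in(1,2)$ and $p_0:=10^{-7}(2-\al)$. There is $\overline\e=\overline\e(\al)>0$ with the following property. If $h_0$ is real-valued and
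\begin{equation}\label{th1}
\|h_0\|_{H^{20\al}}+\|x\pa_xh_0\|_{H^{4\al}}\le\e_0\le\overline\e,
\end{equation}
then \eqref{eq} has a unique solution $h\in C([0,\infty):H^{20\al})$ with $h(0)=h_0$. For all $t\ge0$ and $k\in\mathbb Z$,
\begin{align}
\|h(t)\|_{H^{20\al}}+\|Sh(t)\|_{H^{4\al}}&\lesssim\e_0(1+t)^{p_0},\label{th2}\\
\big(2^{k/2}+2^{8\al k}\big)\|P_kh(t)\|_{L^\infty}&\lesssim\e_0(1+t)^{-1/2}.\label{th3}
\end{align}
\end{theorem}

The proof uses no earlier result on \eqref{eq}, not even local existence. It does not identify the logarithmic phase correction of the solution, which is not part of the theorem but is obtained in \cite{CGI} along the way. Nor does it aim at the low regularity of \cite{AA2}.

\subsection{Main ideas of the proof}
We keep the outer scheme of \cite{CGI}, which descends from Hayashi--Naumkin \cite{HN}. Decay at the rate $t^{-1/2}$ gives slow growth of the energies. Slow growth gives a bound on $\widehat h$ that is uniform in time. A linear estimate then returns the decay. The simplification is in the first two implications.

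\subsubsection{Energy estimates}
Derivatives of a solution, and of the difference of two solutions, satisfy equations of the form
\begin{equation*}
\pa_tf=Af_x+\mu[\pa_x,A]f+\text{lower order terms},
\end{equation*}
where $A$ has a symmetric kernel comparable to $|x-y|^{-\al}$. We write the time derivative of $\int\rho f^2\,dx$ as a double integral against $|x-y|^{-\al}$. For an explicit weight $\rho$, the coefficients in this integral vanish on the diagonal. Since $\al<2$, this is all that is needed.

Such weights are classical for equations of KdV type \cite{CKS}. Ours is a physical-space counterpart of the good variable of \cite{CGI} and of the Jacobian conjugation of \cite{AA2}. Symmetrization of double integrals is a standard device in contour dynamics \cite{Ga}, and the use of difference quotients and of the divergence form of the linearized equation follows \cite{AA1,AA2}.

We work only with integer numbers of derivatives, and we bound $Sh$ by comparing $h$ with its rescalings. The fractional norms in \eqref{th2} are recovered at the end by nonlinear interpolation, in the manner of Tartar \cite{Ta} and Bona--Scott \cite{BS}; see also \cite{ABITZ}.

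\subsubsection{Dispersion and decay}
The proofs in \cite{CGI,AA2} derive an asymptotic equation for a complex amplitude. Decay, however, requires only a bound on $|\widehat h|$. The energy estimates give $|\widehat h|$ some regularity in $\xi$, so it is enough to bound the averages
\begin{equation*}
\int_\R\chi(\Lambda'(\xi))\,|\widehat h(\xi,t)|^2\,d\xi .
\end{equation*}
Waves of frequency $\xi$ are located near $x=-t\Lambda'(\xi)$. In the time derivative of such an average we may therefore replace the multiplier $\chi(\Lambda'(D))$ by the function $\chi(-x/t)$. If this function were constant, the result would be zero, by conservation of the $L^2$ norm. Its derivative is $O(1/t)$, so we gain a power of $t$, and the result is integrable in time. The argument applies to the whole nonlinearity at once.

The exchange of $x/t$ with the group velocity is borrowed from linear scattering theory \cite{En}, and it also underlies \cite{IT1}. Frequency-localized conservation laws play a central role, for nonlocalized data, in the work of Ifrim--Tataru \cite{IT2}.

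\subsection{Organization}
Section \ref{prelim} fixes the notation and states the bootstrap proposition. Its two halves, energy estimates and decay, are proved in sections \ref{energy} and \ref{decay}. In section \ref{end} we construct the solutions and deduce Theorem \ref{main}.

\section{Preliminaries and the bootstrap proposition}\label{prelim}

\subsection{Notation and basic lemmas}
Implicit constants may depend on $\al$ and on the number of derivatives involved. We write $\langle t\rangle:=1+|t|$, $k^+:=\max(k,0)$, $H^\infty:=\bigcap_nH^n$, and $\widehat f(\xi):=\int e^{-ix\xi}f(x)\,dx$. Let $\varphi:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-5/4,5/4]$, and supported in $[-8/5,8/5]$. The operators $P_{\le k}$ and $P_k$ have symbols $\varphi(\xi/2^k)$ and $\varphi_k(\xi):=\varphi(\xi/2^k)-\varphi(\xi/2^{k-1})$.

We recall two textbook facts. The first is the Gagliardo--Nirenberg--Moser inequality \cite[Chapter 13, \S3]{Tay}: for integers $i_1,\dots,i_\ell\ge0$,
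\begin{equation}\label{GN}
\|\pa^{i_1}u\cdots\pa^{i_\ell}u\|_{L^2}\lesssim\|u\|_{L^\infty}^{\ell-1}\|u\|_{H^{i_1+\dots+i_\ell}}.
\end{equation}
The second is van der Corput's lemma \cite[Chapter VIII, \S1.2]{St}: if $\Psi$ is real and smooth on a bounded interval $J$, and $|\Psi''|\ge\sigma>0$ there, then
\begin{equation}\label{vdC}
\Big|\int_Je^{i\Psi}\,d\xi\Big|\lesssim\min\Big(\sigma^{-1/2},\ \frac1{\inf_J|\Psi'|}\Big).
\end{equation}
It implies a well-known linear estimate (compare \cite[Section 2]{CGI}).

\begin{lemma}\label{linear}
Let $g\in H^1$ be supported in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$, let $t>0$, and put $\sigma:=t2^{(\al-2)k}$. Then, for all $x\in\R$,
\begin{equation}\label{lin}
\Big|\int_\R e^{i(x\xi+t\Lambda(\xi))}g(\xi)\,d\xi\Big|\lesssim\sigma^{-1/2}\min\Big(\|g\|_{L^2}^{1/2}\|g'\|_{L^2}^{1/2},\ \|g\|_{L^\infty}+\sigma^{-1/4}\|g'\|_{L^2}\Big).
\end{equation}
\end{lemma}

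\begin{proof}
We may assume that $g$ is supported in one of the two intervals $J=\pm[2^{k-1},2^{k+1}]$. There the phase $\Psi:=x\xi+t\Lambda(\xi)$ satisfies $|\Psi''|\gtrsim\sigma$. Write $g=\widehat u$. Since \eqref{vdC} is uniform in $x$, the integral is $O(\sigma^{-1/2}\|u\|_{L^1})$. The first bound follows from $\|u\|_{L^1}^2\lesssim\|u\|_{L^2}\|xu\|_{L^2}$.

Let $\xi_0$ minimize $|\Psi'|$ on $J$, so that $|\Psi'(\xi)|\gtrsim\sigma|\xi-\xi_0|$. On each component of $J\setminus\{\xi_0\}$, let $U$ be the primitive of $e^{i\Psi}$ that vanishes at the endpoint other than $\xi_0$. By \eqref{vdC}, $|U(\xi)|\lesssim\min(\sigma^{-1/2},(\sigma|\xi-\xi_0|)^{-1})$, so $\|U\|_{L^2}\lesssim\sigma^{-3/4}$. Integration by parts on each component gives the second bound.
\end{proof}

\subsection{The equation in divergence form}
On $\R^2_{x,y}$ we use the notation
\begin{equation*}
z:=x-y,\qquad\pa_\pm:=\pa_x\pm\pa_y,\qquad[f]:=f(x)-f(y),\qquad\{f\}:=\tfrac12(f(x)+f(y)).
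\end{equation*}
Thus $[fg]=\{f\}[g]+[f]\{g\}$, and $\pa_+$ is the derivative in $x$ at fixed $z$. Norms with subscript $x$ are also taken at fixed $z$. Because $1<\al<2$,
\begin{equation}\label{int}
\int_\R\min(|z|,1)\,|z|^{-\al}\,dz<\infty .
\end{equation}

For a function $a(x,y)$ let
\begin{equation*}
A_af(x):=\int_\R a(x,y)\,[f]\,|z|^{-\al}\,dy .
\end{equation*}
By \eqref{int} and Minkowski's inequality, and by differentiation at fixed $z$,
\begin{equation}\label{A}
\|A_af\|_{L^r}\lesssim\|a\|_{L^\infty}\|f\|_{W^{1,r}}\quad(r=2,\infty),\qquad\pa_xA_af=A_af_x+A_{\pa_+a}f .
\end{equation}

To a function $h$ we associate a control norm and a difference quotient,
\begin{equation*}
b_h:=\sum_{j=1}^{10}\|\pa_x^jh\|_{L^\infty},\qquad q=q_h:=\frac{[h]}z=\int_0^1h_x(y+sz)\,ds .
\end{equation*}
The function $q$ is symmetric in $(x,y)$. Its two expressions show that
\begin{equation}\label{q}
|q|\le\|h_x\|_{L^\infty},\qquad\|q\|_{W^{9,\infty}(\R^2)}\lesssim b_h,\qquad\|q\|_{H^{n-1}_x}\lesssim\langle z\rangle^{-1}\|h\|_{H^n}.
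\end{equation}
Let $F(s):=(1+s^2)^{-\al/2}$ and $G(s):=\int_0^sF$. Since $z\pa_+q=[h_x]$, equation \eqref{eq} reads
\begin{equation}\label{div}
\pa_th=A_{F(q)}h_x=\pa_xM(h),\qquad M(h):=\int_\R G(q)\,z|z|^{-\al}\,dy .
\end{equation}
For integers $n\ge2$, the map $u\mapsto G(u)$ is Lipschitz on bounded subsets of $H^{n-1}$. By \eqref{int} and \eqref{q}, it follows that
\begin{equation}\label{Lip}
\pa_xM:H^n\to H^{n-2}\quad\text{is Lipschitz on bounded sets.}
\end{equation}
All solutions below are real-valued and belong at least to $C([0,T]:H^{12})$, hence to $C^1([0,T]:H^{10})$.

The operator $A_1$ has symbol $\gamma|\xi|^{\al-1}$, so we may also write
\begin{equation}\label{N}
\pa_th=i\Lambda h+\pa_x\NN,\qquad\NN:=\int_\R(G(q)-q)\,z|z|^{-\al}\,dy .
\end{equation}
Since $|F(s)-1|\le s^2$ and $|G(s)-s|\le|s|^3$, \eqref{int} and \eqref{q} give
\begin{equation}\label{Nb}
\|\NN\|_{H^1}\lesssim\|h_x\|_{L^\infty}^2\|h\|_{H^2}.
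\end{equation}

Finally, if $h$ is a solution on $[0,T]$ and $\la\in[1/2,1)$, then so is $h^\la(x,t):=\la^{-1}h(\la x,\la^\al t)$. We have $\la\pa_\la h^\la=(Sh-h)^\la$. Therefore, with $h_0:=h(0)$ and $s\ge0$,
\begin{equation}\label{scale}
\frac{\|h_0-h_0^\la\|_{H^s}}{1-\la}\lesssim\|h_0\|_{H^s}+\|x\pa_xh_0\|_{H^s},\qquad\lim_{\la\uparrow1}\frac{h-h^\la}{1-\la}=Sh-h,
\end{equation}
where the limit is locally uniform.

\subsection{The bootstrap proposition}
We fix
\begin{equation*}
N:=\lfloor20\al\rfloor\in[20,39],\qquad\delta:=10^{-4}(\al-1)(2-\al),\qquad p:=10^{-3}(\al-1)\delta\le p_0,
\end{equation*}
and set $\|f\|_X:=\|f\|_{H^N}+\|x\pa_xf\|_{L^2}$.

\begin{proposition}\label{boot}
Let $\e_1=\e_1(\al)>0$ be sufficiently small. Suppose that $h\in C([0,T]:H^\infty)$ solves \eqref{eq} and that
\begin{equation}\label{b0}
\|h(0)\|_X\le\e\le\e_1^2,\qquad b_h(t)\le\e_1\langle t\rangle^{-1/2}\quad\text{on }[0,T].
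\end{equation}
Then, for $t\in[0,T]$, integers $2\le n\le40$, and $k\in\mathbb Z$,
\begin{align}
\|h(t)\|_{H^n}&\lesssim\langle t\rangle^p\|h(0)\|_{H^n},\label{b1}\\
\|P_kh(t)\|_{L^\infty}&\lesssim\e\langle t\rangle^{-1/2}\,2^{\delta|k|}2^{-(\al-1)k/2}2^{-Nk^+/2},\label{b2}\\
b_h(t)&\le\tfrac12\e_1\langle t\rangle^{-1/2}.\label{b3}
\end{align}
The implicit constants do not depend on $T$ or $\e_1$.
\end{proposition}

\section{Energy estimates}\label{energy}

This section is devoted to the following bounds.

\begin{proposition}\label{en}
(i) Let $h\in C([0,T]:H^\infty)$ be a solution with $b:=b_h\le1$. For every integer $n\ge2$,
\begin{equation*}
\|h(t)\|_{H^n}\le C_n\exp\Big(C_n\int_0^tb^2\,ds\Big)\|h(0)\|_{H^n}.
\end{equation*}

(ii) Let $h,\widetilde h\in C([0,T]:H^{12})$ be solutions with $b:=\max(b_h,b_{\widetilde h})\le1$, and let $w:=h-\widetilde h$. For $n\in\{0,8\}$,
\begin{equation*}
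\|w(t)\|_{H^n}\le C\exp\Big(C\int_0^tb^2\,ds\Big)\|w(0)\|_{H^n}.
\end{equation*}
\end{proposition}

\subsection{The weight}
The next lemma is what prevents a loss of derivatives.

\begin{lemma}\label{weight}
Let $a\in C^2(\R^2)$ be symmetric, with $1/2\le a\le1$ and $\|a-1\|_{W^{2,\infty}}\le\eta\lesssim1$. Given $\mu\in\R$, put
\begin{equation*}
\rho(x):=a(x,x)^{(2\mu-1)/\al}.
\end{equation*}
Then, for all real $f\in H^2$,
\begin{equation}\label{w}
\Big|\int_\R\rho f\,\big(A_af_x+\mu A_{\pa_+a}f\big)\,dx\Big|\lesssim_\mu\eta\|f\|_{L^2}^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{A} we may assume that $f\in C_c^\infty$. Both $a$ and $\pa_+a$ are symmetric. Exchanging $x$ and $y$, we see that twice the integral in \eqref{w} equals
\begin{equation*}
I:=\iint\big(a\,[\rho f][f_x]+\mu\,\pa_+a\,[\rho f][f]\big)|z|^{-\al}\,dxdy .
\end{equation*}
We have $[\rho f]=\{\rho\}[f]+[\rho]\{f\}$ and $\{f\}[f_x]=\frac12\pa_+[f^2]-\frac14\pa_-([f]^2)$. Hence
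\begin{align*}
[\rho f][f]&=\{\rho\}[f]^2+\tfrac12[\rho][f^2],\\
[\rho f][f_x]&=\tfrac12\{\rho\}\pa_+([f]^2)+\tfrac12[\rho]\,\pa_+[f^2]-\tfrac14[\rho]\,\pa_-([f]^2).
\end{align*}
We integrate by parts in the last three terms. There are no boundary terms. Indeed, $\{\rho\}[f]^2$, $[\rho][f^2]$, and $[\rho][f]^2$ vanish to second order on the diagonal, and vanish unless $x$ or $y$ is in the support of $f$, so their products with $a|z|^{-\al}$ belong to $W^{1,1}(\R^2)$. Using
\begin{equation*}
\pa_+z=0,\qquad\pa_-|z|^{-\al}=-2\al z^{-1}|z|^{-\al},\qquad\pa_-[\rho]=2\pa_+\{\rho\},
\end{equation*}
we obtain
\begin{equation*}
I=\iint\big(c_1[f]^2+c_2[f^2]\big)|z|^{-\al}\,dxdy,
\end{equation*}
where
\begin{equation*}
c_1:=\Big(\mu-\frac12\Big)\{\rho\}\pa_+a-\frac\al2\,a\,\frac{[\rho]}z+\frac14[\rho]\,\pa_-a,\qquad c_2:=\frac{\mu-1}2[\rho]\,\pa_+a-\frac12a[\rho_x].
\end{equation*}
Since $\|\rho-1\|_{W^{2,\infty}}\lesssim\eta$ and $[\rho]/z=\int_0^1\rho_x(y+sz)\,ds$, both coefficients are $O(\eta)$ in $W^{1,\infty}(\R^2)$. Both vanish on the diagonal. This is clear for $c_2$, while
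\begin{equation*}
c_1(x,x)=\Big(\mu-\frac12\Big)\rho(x)\frac d{dx}a(x,x)-\frac\al2a(x,x)\rho_x(x)=0
\end{equation*}
by the choice of $\rho$. Thus $|c_1|+|c_2|\lesssim\eta\min(|z|,1)$. As $[f]^2+|[f^2]|\lesssim f(x)^2+f(y)^2$, the lemma follows from \eqref{int}.
\end{proof}

\subsection{Proof of Proposition \ref{en}}
Let
\begin{equation*}
a:=F(q_h)\quad\text{in case (i)},\qquad a:=\int_0^1F\big(sq_h+(1-s)q_{\widetilde h}\big)\,ds\quad\text{in case (ii)}.
\end{equation*}
By \eqref{A}, \eqref{q}, and \eqref{div}, $\|\pa_th_x\|_{L^\infty}\lesssim b$, and likewise for $\widetilde h$. Since $F(0)=1$ and $F'(0)=0$, in both cases
\begin{equation}\label{a}
1/2\le a\le1,\qquad\|a-1\|_{W^{9,\infty}(\R^2)}+\|\pa_ta\|_{L^\infty}\lesssim b^2 .
\end{equation}
Let $\rho_n$ be the weight of Lemma \ref{weight} with $\mu=n+1$. Then $\rho_n\approx1$ and $|\pa_t\rho_n|\lesssim b^2$. By the lemma, if
\begin{equation}\label{f}
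\pa_tf=A_af_x+(n+1)A_{\pa_+a}f+E,
\end{equation}
then
\begin{equation}\label{fe}
\frac d{dt}\int_\R\rho_nf^2\,dx\lesssim b^2\|f\|_{L^2}^2+\|E\|_{L^2}\|f\|_{L^2}.
\end{equation}

\emph{Proof of (i).} For $n\ge2$ the chain rule gives
\begin{equation*}
\pa_+^{n+1}G(q)=a\,\pa_+^{n+1}q+(n+1)\,\pa_+a\,\pa_+^nq+\mathcal R,
\end{equation*}
where $\mathcal R$ is a linear combination of the products
\begin{equation*}
G^{(\ell)}(q)\,\pa_+^{j_1}q\cdots\pa_+^{j_\ell}q,\qquad\ell\ge2,\quad1\le j_i\le n-1,\quad j_1+\dots+j_\ell=n+1 .
\end{equation*}
If $\ell\ge3$ we apply \eqref{GN} to $u=\pa_+q$, at fixed $z$. If $\ell=2$ then $j_1,j_2\ge2$; we apply \eqref{GN} to $u=\pa_+^2q$ and use $|G''(q)|\lesssim b$. In view of \eqref{q}, this gives
\begin{equation*}
\|\mathcal R\|_{L^2_x}\lesssim b^2\|q\|_{H^{n-1}_x}\lesssim b^2\langle z\rangle^{-1}\|h\|_{H^n}.
\end{equation*}
By \eqref{div}, $f:=\pa_x^nh$ solves \eqref{f} with $E=\int\mathcal R\,z|z|^{-\al}\,dy$, and $\|E\|_{L^2}\lesssim b^2\|h\|_{H^n}$ by \eqref{int}. Moreover $\frac d{dt}\|h\|_{L^2}^2\lesssim b^2\|h\|_{H^2}^2$, by \eqref{N} and \eqref{Nb}. We conclude by \eqref{fe} and Gronwall's inequality for $\int(h^2+\rho_nf^2)\,dx\approx\|h\|_{H^n}^2$.

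\emph{Proof of (ii).} Here $G(q_h)-G(q_{\widetilde h})=a[w]/z$, so $\pa_tw=\pa_xA_aw$. By \eqref{A}, $f:=\pa_x^nw$ solves \eqref{f} with
\begin{equation*}
E=\sum_{j=2}^{n+1}\binom{n+1}jA_{\pa_+^ja}\,\pa_x^{n+1-j}w .
\end{equation*}
For $n=0$ the sum is empty. For $n=8$, \eqref{A} and \eqref{a} give $\|E\|_{L^2}\lesssim b^2\|w\|_{H^8}$. We apply \eqref{fe} and Gronwall's inequality to $\int\rho_0w^2\,dx$ and to $\int(\rho_0w^2+\rho_8(\pa_x^8w)^2)\,dx$. \qed

\subsection{The energy bounds in the bootstrap}\label{enboot}
We take $\e_1\le1/2$ so small that, whenever $b\le2\e_1\langle t\rangle^{-1/2}$ and $n\le40$, the exponentials in Proposition \ref{en} are at most $\langle t\rangle^p$. Assume \eqref{b0}. Then part (i) gives \eqref{b1}.

For $\la\in[1/2,1)$ we have $b_{h^\la}(t)\le b_h(\la^\al t)\le2\e_1\langle t\rangle^{-1/2}$. Part (ii) and \eqref{scale} therefore give $\|h(t)-h^\la(t)\|_{L^2}\lesssim(1-\la)\e\langle t\rangle^p$. Dividing by $1-\la$ and letting $\la\uparrow1$, we find that $Sh(t)\in L^2$ and
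\begin{equation}\label{slow}
\|h(t)\|_{H^N}+\|Sh(t)\|_{L^2}\lesssim\e\langle t\rangle^p .
\end{equation}

\section{Almost conservation and pointwise decay}\label{decay}

We now prove \eqref{b2} and \eqref{b3}, under the hypotheses of Proposition \ref{boot}. The proof of \eqref{b2} uses only \eqref{slow} and the bound $\|h_x(t)\|_{L^\infty}\le\langle t\rangle^{-1/2}$.

\subsection{The profile}
By \eqref{Nb},
\begin{equation}\label{Nt}
\|\NN(t)\|_{H^1}\lesssim\e\langle t\rangle^{p-1}.
\end{equation}
Let $v(t):=e^{-it\Lambda}h(t)$ and $V:=\xi\widehat v$. Since $\xi\Lambda'=\al\Lambda$, equation \eqref{N} gives
\begin{equation*}
\pa_\xi V=-e^{-it\Lambda(\xi)}\,\mathcal F\big(xh_x+i\al t\Lambda h\big)=-e^{-it\Lambda(\xi)}\,\mathcal F\big(Sh-\al t\pa_x\NN\big),
\end{equation*}
where $\mathcal F$ is the Fourier transform. Hence
\begin{equation}\label{V}
\|V(t)\|_{H^1_\xi}+\|\xi\pa_\xi\widehat v(t)\|_{L^2}\lesssim\e\langle t\rangle^p .
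\end{equation}
The functions $g_k:=\varphi_k\widehat v(t)$ therefore satisfy
\begin{equation}\label{gk}
\|g_k\|_{L^2}\lesssim\e\langle t\rangle^p2^{-Nk^+},\qquad\|g_k'\|_{L^2}\lesssim\e\langle t\rangle^p2^{-k}.
\end{equation}
In particular $\widehat h(\cdot,t)$ is continuous away from the origin. As $\|g\|_{L^\infty}^2\lesssim\|g\|_{L^2}\|g'\|_{L^2}$,
\begin{equation}\label{crude}
|\widehat h(\xi,t)|=|\widehat v(\xi,t)|\lesssim\e\langle t\rangle^p|\xi|^{-1/2}\langle\xi\rangle^{-N/2}.
\end{equation}
Our task is to remove the factor $\langle t\rangle^p$ from this bound.

\subsection{Almost conserved quantities}
For $\chi\in C_c^\infty(\R)$ let $\|\chi\|_*:=\int\langle\tau\rangle^2|\widehat\chi(\tau)|\,d\tau$. Note that $\|\chi'\|_{L^\infty}\lesssim\|\chi\|_*\lesssim\|\chi\|_{H^3}$.

\begin{lemma}\label{cons}
If $\chi\in C_c^\infty(\R)$ is real and $1\le t\le T$, then
\begin{equation*}
\Big|\frac d{dt}\int_\R\chi(\Lambda'(\xi))\,|\widehat h(\xi,t)|^2\,d\xi\Big|\lesssim\e^2t^{2p-\al}\|\chi\|_* .
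\end{equation*}
\end{lemma}

\begin{proof}
The symbol $\chi\circ\Lambda'$ is real and even. By \eqref{N} and Plancherel's theorem, the derivative in question equals
\begin{equation*}
-4\pi\int_\R\NN\cdot\chi(\Lambda'(D))h_x\,dx .
\end{equation*}
Let $\omega(x):=\chi(-x/t)$. In view of \eqref{Nt}, it suffices to prove that
\begin{align}
\|\chi(\Lambda'(D))h_x-\omega h_x\|_{L^2}&\lesssim\e t^{p+1-\al}\|\chi\|_*,\label{c1}\\
\Big|\int_\R\omega h_x\,\NN\,dx\Big|&\lesssim\e^2t^{2p-2}\|\chi\|_* .\label{c2}
\end{align}

\emph{Proof of \eqref{c1}.} Recall that $\widehat{h_x}=ie^{it\Lambda}V$. For $\tau\in\R$, the Fourier transform of $e^{i\tau\Lambda'(D)}h_x-e^{-i\tau x/t}h_x$ is therefore
\begin{equation}\label{diff}
ie^{i(t\Lambda(\xi)+\tau\Lambda'(\xi))}V(\xi)-ie^{it\Lambda(\xi+\tau/t)}V(\xi+\tau/t).
\end{equation}
The function $\Lambda'=\al\gamma|\xi|^{\al-1}$ is H\"older continuous of order $\al-1$ on all of $\R$, so
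\begin{equation*}
\big|t\Lambda(\xi+\tau/t)-t\Lambda(\xi)-\tau\Lambda'(\xi)\big|\lesssim t^{1-\al}|\tau|^\al .
\end{equation*}
By \eqref{V}, the $L^2$ norm of \eqref{diff} is at most a constant times
\begin{equation*}
t^{1-\al}|\tau|^\al\|V\|_{L^2}+t^{-1}|\tau|\,\|\pa_\xi V\|_{L^2}\lesssim\e t^{p+1-\al}\langle\tau\rangle^2 .
\end{equation*}
We integrate against $(2\pi)^{-1}\widehat\chi(\tau)\,d\tau$ and obtain \eqref{c1}.

\emph{Proof of \eqref{c2}.} Let $\Gamma$ be the primitive of $G(s)-s$ with $\Gamma(0)=0$. The integrand $\Gamma'(q)z|z|^{-\al}$ of $\NN$ is antisymmetric in $(x,y)$, and $[\omega h_x]=[\omega]\{h_x\}+\{\omega\}z\pa_+q$. Symmetrizing, and integrating by parts in $x$ at fixed $z$, we find
\begin{align*}
2\int_\R\omega h_x\,\NN\,dx&=\iint[\omega h_x]\,\Gamma'(q)\,z|z|^{-\al}\,dxdy\\
&=\iint\Big(\frac{[\omega]}z\{h_x\}\Gamma'(q)-\{\omega_x\}\Gamma(q)\Big)|z|^{2-\al}\,dxdy .
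\end{align*}
Now $|\Gamma'(q)|\le|q|^3$, $|\Gamma(q)|\le q^4$, $|q|\le\|h_x\|_{L^\infty}$, and $zq=[h]$. So the last integral is bounded by
\begin{equation*}
2\|\omega_x\|_{L^\infty}\|h_x\|_{L^\infty}^2\iint[h]^2|z|^{-\al}\,dxdy\lesssim t^{-1}\|\chi\|_*\cdot t^{-1}\cdot\|h\|_{H^1}^2 .
\end{equation*}
Together with \eqref{slow}, this gives \eqref{c2}.
\end{proof}

\subsection{Uniform bounds on the Fourier transform}
We pass from averages to point values.

\begin{lemma}\label{Z}
Let $\xi_0\ne0$ and $R:=\max(|\xi_0|,|\xi_0|^{-1})$. For all $t\in[0,T]$,
\begin{equation*}
|\widehat h(\xi_0,t)|\lesssim\e R^\delta|\xi_0|^{-1/2}\langle\xi_0\rangle^{-N/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Since $|\widehat h|$ is even, we may assume that $\xi_0>0$. Fix a nonnegative $\psi\in C_c^\infty(-1/2,1/2)$ with integral $1/2$. For $r\in(0,1]$ consider the even probability density
\begin{equation*}
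m(\xi):=\frac1{r\xi_0}\,\psi\Big(\frac{|\xi|-\xi_0}{r\xi_0}\Big).
\end{equation*}
If $|\xi-\xi_0|\le r\xi_0/2$, then $|\widehat v(\xi,t)-\widehat v(\xi_0,t)|\lesssim\e\langle t\rangle^p(r/\xi_0)^{1/2}$, by \eqref{V} and the Cauchy--Schwarz inequality. With \eqref{crude} this gives
\begin{equation}\label{avg}
\Big|\int_\R m(\xi)|\widehat h(\xi,t)|^2\,d\xi-|\widehat h(\xi_0,t)|^2\Big|\lesssim\e^2\langle t\rangle^{2p}Rr^{1/2}.
\end{equation}
On the other hand $m=\chi\circ\Lambda'$, where
\begin{equation*}
\chi(s):=\frac1{\xi_0}\,\chi_r\Big(\frac s{\Lambda'(\xi_0)}\Big),\qquad\chi_r(s):=\frac1r\,\psi\Big(\frac{s^{1/(\al-1)}-1}r\Big)\quad\text{for }s>0,
\end{equation*}
and $\chi_r(s):=0$ for $s\le0$. The function $\chi_r$ is supported in $[1/2,3/2]$, and $\|\chi_r\|_{H^3}\lesssim r^{-4}$. By scaling, $\|\chi\|_*\lesssim R^3r^{-4}$.

Let $1\le t_1\le t_2\le\min(2t_1,T)$ and choose $r:=t_1^{-(\al-1)/5}$. Since $2p\le(\al-1)/20$, Lemma \ref{cons} and \eqref{avg} give
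\begin{equation}\label{var}
\big||\widehat h(\xi_0,t_2)|^2-|\widehat h(\xi_0,t_1)|^2\big|\lesssim\e^2R^3t_1^{2p}\big(r^{1/2}+r^{-4}t_1^{1-\al}\big)\lesssim\e^2R^3t_1^{-(\al-1)/20}.
\end{equation}
By dyadic summation, the last bound holds for all $1\le t_1\le t_2\le T$.

Now put $t_1:=R^{\delta/p}=R^{1000/(\al-1)}$. For $t\le t_1$ the lemma follows from \eqref{crude}. For $t>t_1$ we use \eqref{crude} at time $t_1$, and then \eqref{var}. The error is $O(\e^2R^{-47})$, and $R^{-47}\lesssim\xi_0^{-1}\langle\xi_0\rangle^{-N}$.
\end{proof}

\subsection{Proof of Proposition \ref{boot}}
We proved \eqref{b1} in subsection \ref{enboot}. For $t\le1$, \eqref{b2} follows from Bernstein's inequality, which gives $\|P_kh\|_{L^\infty}\lesssim\e2^{k/2}2^{-Nk^+}$.

For $t\ge1$ we apply Lemma \ref{linear} to $g_k$. Let $R:=2^{|k|}$. Since $\sigma^{-1/2}=t^{-1/2}2^{k(1-\al/2)}$, we have to show that the minimum in \eqref{lin} is
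\begin{equation*}
O\big(\e R^\delta2^{-k/2}2^{-Nk^+/2}\big).
\end{equation*}
If $t^p\le R^\delta$, the first entry of the minimum has this size, by \eqref{gk}. Otherwise $t\ge R^{1000}$, and we use the second entry. Lemma \ref{Z} gives the required bound on $\|g_k\|_{L^\infty}$, and
\begin{equation*}
\sigma^{-1/4}\|g_k'\|_{L^2}\lesssim\e t^{p-1/4}R^2\le\e R^{-100}.
\end{equation*}
This proves \eqref{b2}. Finally, since $N\ge20$ and $\delta<(\al-1)/2<1/2$, \eqref{b2} gives
\begin{equation*}
b_h(t)\lesssim\sum_{k\in\mathbb Z}(2^k+2^{10k})\|P_kh(t)\|_{L^\infty}\lesssim\e_1^2\langle t\rangle^{-1/2}.
\end{equation*}
This implies \eqref{b3} if $\e_1$ is small. \qed

\section{Proof of the main theorem}\label{end}

\subsection{Local solutions}
Proposition \ref{en} gives local existence by the usual parabolic regularization.

\begin{lemma}\label{local}
Let $h_0\in H^\infty$ be real, with $b_{h_0}\le1/2$ and $\|h_0\|_{H^{20}}\le K$. Then \eqref{eq} has a solution $h\in C([0,T]:H^\infty)$ with $h(0)=h_0$ and $b_h\le1$, where $T=T(K)>0$.
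\end{lemma}

\begin{proof}
For $\nu\in(0,1]$ consider the equation $\pa_th=\pa_xM(h)-\nu\pa_x^4h$. For $t\le1$, the operator $e^{-\nu t\pa_x^4}$ maps $H^{n-2}$ to $H^{n+1}$ with norm $O_\nu(t^{-3/4})$. By \eqref{Lip} and the contraction principle, there is a solution in $H^{20}$, which continues as long as this norm stays bounded. By Duhamel's formula and induction on $n$, it is continuous with values in every $H^n$.

As long as $b_h\le1$, the proof of Proposition \ref{en}(i) applies to this solution. Indeed, the bound $\|\pa_th_x\|_{L^\infty}\lesssim b_h$ still holds, and the viscosity decreases the $L^2$ norm. The only new term in \eqref{fe} is
\begin{equation*}
-2\nu\int_\R(\rho_nf)_{xx}f_{xx}\,dx\le-c\nu\|f_{xx}\|_{L^2}^2+C\nu\|f\|_{H^1}\|f_{xx}\|_{L^2}\le C'\|f\|_{L^2}^2 .
\end{equation*}
Hence $\|h(t)\|_{H^n}\le C_ne^{C_nt}\|h_0\|_{H^n}$, uniformly in $\nu$. In particular $\|\pa_th\|_{H^{16}}\le C(K)$ for $t\le1$, so the condition $b_h\le1$ persists up to a time $T(K)$ independent of $\nu$.

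On $[0,T]$, both $h$ and $\pa_th$ are bounded in every $H^n$, uniformly in $\nu$. Along a sequence $\nu\to0$, the solutions and all their $x$-derivatives therefore converge locally uniformly. The limit is Lipschitz in time with values in every $H^n$. It solves \eqref{eq}, by \eqref{int} and dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
All data below are real-valued.

\textbf{Step 1: smooth data.} Let $f\in H^\infty$ with $\|f\|_X\le\e_1^2$, so that $b_f\le\e_1/2$ if $\e_1$ is small. Lemma \ref{local} gives a local solution with data $f$, and solutions with $b_h\le1$ are unique by Proposition \ref{en}(ii). On any bounded interval on which \eqref{b0} holds, \eqref{b1} bounds the $H^{20}$ norm, so the solution extends beyond that interval. By \eqref{b3} and continuity, so does \eqref{b0}. The solution is therefore global, and satisfies \eqref{b1}--\eqref{b3} for all $t\ge0$. We denote it by $\Phi_tf$. By Proposition \ref{en}(ii),
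\begin{equation}\label{flow}
\|\Phi_tf-\Phi_tg\|_{H^n}\lesssim\langle t\rangle^p\|f-g\|_{H^n},\qquad n\in\{0,8\}.
\end{equation}

\textbf{Step 2: existence, uniqueness, and decay.} The operators $P_{\le j}$ are uniformly bounded on $X$, since their commutators with $x\pa_x$ are uniformly bounded Fourier multipliers. Let $B$ be a ball about the origin in $X$, so small that Step 1 applies to $P_{\le j}f$ for all $f\in B$ and all $j$.

For $f\in B$ and $T<\infty$, the sequence $\Phi_tP_{\le j}f$ is Cauchy in $C([0,T]:L^2)$ by \eqref{flow}, and bounded in $C([0,T]:H^{20})$ by \eqref{b1}. It therefore converges in $C([0,T]:H^{19})$. By \eqref{Lip}, the limit is a global solution with data $f$, which we again call $\Phi_tf$. The bounds \eqref{b2} (with $\e=\|f\|_X$), \eqref{b3}, and \eqref{flow} pass to the limit.

This solution is unique in $C([0,\infty):H^{12})$. Indeed, if another solution agrees with it up to some time, then by \eqref{b3} both control norms remain below $1$ a little longer, and Proposition \ref{en}(ii) applies.

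Now assume \eqref{th1}, with $\overline\e$ small, and let $h(t):=\Phi_th_0$. Then \eqref{th3} follows from \eqref{b2}. For $k\le0$ we use $\delta\le(2-\al)/2$. For $k\ge0$ we use $\delta\le(\al-1)/2$ and $N>20\al-1>16\al$.

\textbf{Step 3: the fractional norms.} We treat two cases at once:
\begin{equation*}
(f,g,s,n)=(h_0,0,20\al,40)\qquad\text{and}\qquad(f,g,s,n)=(h_0^\la,h_0,4\al,8),\quad\la\in[1/2,1).
\end{equation*}
In both of them $0<s<n$. Let $d:=f-g$, $u(t):=\Phi_tf-\Phi_tg$, and $f_j:=g+P_{\le j}d$ for $j\ge1$. The data $f$, $g$, $f_j$ are $O(\e_0)$ in $X$, so they belong to $B$ if $\overline\e$ is small. We have
\begin{equation*}
\|\Phi_tf-\Phi_tf_j\|_{L^2}\lesssim\langle t\rangle^p\|d-P_{\le j}d\|_{L^2},\qquad\|\Phi_tf_j-\Phi_tg\|_{H^n}\lesssim\langle t\rangle^p\|P_{\le j}d\|_{H^n}.
\end{equation*}
The first bound is \eqref{flow}. The second is \eqref{b1} in the first case, where $f_j\in H^\infty$, and \eqref{flow} in the second case. Consequently
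\begin{equation*}
\|P_ju(t)\|_{L^2}\lesssim\|\Phi_tf-\Phi_tf_j\|_{L^2}+2^{-nj}\|\Phi_tf_j-\Phi_tg\|_{H^n}\lesssim\langle t\rangle^pd_j,
\end{equation*}
where $d_j:=\|\min(1,2^{-j}\langle\xi\rangle)^n\,\widehat d\,\|_{L^2}$. Because $0<s<n$,
\begin{equation*}
\sum_{j\ge1}2^{2sj}\min(1,2^{-j}\langle\xi\rangle)^{2n}\lesssim\langle\xi\rangle^{2s},\qquad\text{so}\qquad\sum_{j\ge1}2^{2sj}d_j^2\lesssim\|d\|_{H^s}^2 .
\end{equation*}
The low frequencies $P_{\le0}u$ are controlled by \eqref{flow}. Thus
\begin{equation}\label{frac}
\|u(t)\|_{H^s}\lesssim\langle t\rangle^p\|d\|_{H^s}.
\end{equation}
The numbers $d_j$ do not depend on $t$, so the series $P_{\le0}u+\sum_{j\ge1}P_ju$ converges in $H^s$ uniformly on bounded time intervals. Hence $u\in C([0,\infty):H^s)$.

In the first case $u=h$. We conclude that $h\in C([0,\infty):H^{20\al})$ and $\|h(t)\|_{H^{20\al}}\lesssim\e_0\langle t\rangle^p$. In the second case $u=h^\la-h$, by uniqueness. We divide \eqref{frac} by $1-\la$, use \eqref{scale}, and let $\la\uparrow1$. This gives $\|Sh(t)-h(t)\|_{H^{4\al}}\lesssim\e_0\langle t\rangle^p$. Since $p\le p_0$, the bound \eqref{th2} follows, and the theorem is proved. \qed

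\end{document}
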